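\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[A short proof of degenerate stability along the FS-curve]{A Short Proof of Degenerate Stability for the Caffarelli--Kohn--Nirenberg Inequality along the Felli--Schneider Curve}
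\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Peteranderl proved that, on the Felli--Schneider (FS) curve, the deficit in the Caffarelli--Kohn--Nirenberg (CKN) inequality controls the fourth power of the distance to the optimizers, and no smaller power. We give a short proof of their theorem on the whole curve. We expand the deficit to second order only, around explicit approximate optimizers of the kind that Li and Wei used in large dimensions. These functions solve an exact equation, which reduces the positivity of the quartic term to the fact that a product of three proper fractions is less than one. The proof needs no series solution of a differential equation, no cut-off, and no distinction between dimensions or exponents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{The CKN-inequality}

Let $d\geq2$, $a<\frac{d-2}{2}$, and $a<b<a+1$. The inequality of Caffarelli, Kohn, and Nirenberg \cite{CaKoNi} reads
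\begin{equation}\label{CKN}
\|v\|_{\mathcal D}^2\coloneqq\int_{\R^d}\frac{|\nabla v|^2}{|x|^{2a}}\,\mathrm dx\geq C_{a,b}\,\big\||x|^{-b}v\big\|_{L^q(\R^d)}^2\,,
\qquad q=\frac{2d}{d-2+2(b-a)}\,.
\end{equation}
Here $C_{a,b}$ is the best constant, and $v$ is a real function in the completion $\mathcal D^1_a(\R^d)$ of $C_c^\infty(\R^d)$ under $\|\cdot\|_{\mathcal D}$. We write $\cZ$ for the set of all $v$, including $0$, that give equality, and we put
\[
\Lambda\coloneqq\Big(\frac{d-2-2a}{2}\Big)^2,\qquad \Lambda_{FS}\coloneqq\frac{4(d-1)}{q^2-4}\,.
\]
Catrina and Wang \cite{CaWa} showed that optimizers exist and that they need not be radial. Felli and Schneider \cite{FeSc} found that the radial solution is unstable for $\Lambda>\Lambda_{FS}$, and Dolbeault, Esteban, and Loss \cite{DoEsLo} proved that the optimizers are radial for $\Lambda\leq\Lambda_{FS}$. The \emph{FS-curve} is the borderline
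\begin{equation}\label{FS}
a<0\,,\qquad \Lambda=\Lambda_{FS}\,.
\end{equation}
It contains one point for each $a<0$. Indeed, $q^2=4+4(d-1)/\Lambda$ and $\Lambda>(d-2)^2/4$ give $q>2$ and $q(d-2)<2d$, that is, $a<b<a+1$.

We use the result of \cite[Theorem 1.1 and Corollary 1.3]{DoEsLo} in the following form: if $d\geq2$ and \eqref{FS} holds, then
\begin{equation}\label{DEL}
\cZ=\Big\{\lambda\big(1+|\mu x|^{(q-2)\sqrt\Lambda}\big)^{-\frac2{q-2}}:\ \lambda\in\R,\ \mu>0\Big\}.
\end{equation}
Apart from textbook facts, this is the only result that we take for granted. It is the starting point of the original proof as well.

\subsection{Stability on the FS-curve -- the main result}

In answer to a question of Brezis and Lieb \cite{BrLi2}, Bianchi and Egnell \cite{BiEg} bounded the deficit in the Sobolev inequality from below by the squared distance to the optimizers. Wei and Wu \cite{WeWu} obtained such a bound for \eqref{CKN} when $\Lambda<\Lambda_{FS}$. On the FS-curve the Hessian of the deficit acquires extra zero modes, and the square has to be replaced by a higher power. For the Yamabe problem this kind of degeneracy was studied by Engelstein, Neumayer, and Spolaor \cite{EnNeSp}, and Frank \cite{Fr} found the sharp power four in examples with constant optimizers. The result for \eqref{CKN} is due to Frank and Peteranderl \cite[Theorem 1]{FrPe}.

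\begin{theorem}[Quartic stability on the FS-curve]\label{thm}
Let $d\geq2$ and assume \eqref{FS}. There is $c(q,d)>0$ such that every $v\in\mathcal D^1_a(\R^d)\setminus\{0\}$ satisfies
\[
\|v\|_{\mathcal D}^2-C_{a,b}\big\||x|^{-b}v\big\|_{L^q(\R^d)}^2\geq c(q,d)\,\frac{\inf_{\chi\in\cZ}\|v-\chi\|_{\mathcal D}^4}{\|v\|_{\mathcal D}^2}\,.
\]
The power four is optimal: there are $v_n\in\mathcal D^1_a(\R^d)\setminus\cZ$ with $\|v_n\|_{\mathcal D}^2/\||x|^{-b}v_n\|_{L^q(\R^d)}^2\to C_{a,b}$ for which the ratio of the left side to the right side stays bounded.
\end{theorem}

Our contribution is a simpler proof. The difficulty in Theorem \ref{thm} is the sign of a fourth order coefficient. Such a coefficient already occurs in the bifurcation analysis of Dolbeault and Esteban \cite{DoEs}, who gave a sufficient condition for its positivity. The proof in \cite{FrPe} expands the $L^q$-norm to fourth order on a split domain and then solves two inhomogeneous differential equations, one of them by a power series. The resulting sum of quotients of Gamma functions is estimated by convexity, with a separate argument for $d=2$ and $q\leq2.8$. The later work of Zhou and Zou \cite{ZhZo} on critical points imports this positivity from \cite{FrPe}.

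Closest to our argument is the paper of Li and Wei \cite{LiWe}, who show that the best $c(q,d)$ has order $d^{-3}$ for fixed $a$. The idea of expanding around approximate conformal profiles, while keeping their Euler--Lagrange residual, appears there. As outlined in \cite[Subsection 1.4]{LiWe}, they absorb the residual into the deficit of the profile when $d$ is sufficiently large, working with a dimension-independent chart and a truncation into three ranges.

What we add is that the absorption works at \emph{every} point of the FS-curve. The deficit of the profile and the cost of its residual are controlled by the same integral, which never has to be evaluated, and their ratio is less than $1/(d+1)$; see \eqref{theta}. Moreover, for fixed $(q,d)$ an orthogonal projection and the $C^2$-regularity of the $L^q$-norm replace charts and truncations.

The proof also yields the local form of the mixed quadratic--quartic bound that is noted in \cite{FrPe} and goes back to \cite{BrDoSi}. We do not recover the exact asymptotic constant of \cite[Proposition 4]{FrPe} or the dimensional dependence of \cite{LiWe}; neither is part of Theorem \ref{thm}.

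\subsection{A reformulation}

From now on $d\geq 2$ and \eqref{FS} are assumed. Set
\[
m\coloneqq\frac2{q-2}\,,\qquad \alpha\coloneqq\frac{\sqrt\Lambda}{m}\,,\qquad\kappa\coloneqq\alpha^{-2}\,.
\]
Then $qm=2m+2$, and the conditions $\Lambda=\Lambda_{FS}$ and $q(d-2)<2d$ become
\begin{equation}\label{kappa}
\kappa(d-1)=2m+1\qquad\text{and}\qquad\kappa>1\,.
\end{equation}
On the cylinder $\cC\coloneqq\R\times\Sph^{d-1}$, with points $(s,\omega)$, we use the norm
\[
\|\phi\|^2\coloneqq\int_\cC\big((\partial_s\phi)^2+\kappa|\nabla_\omega\phi|^2+m^2\phi^2\big)\,,
\]
which belongs to the operator $\cA\coloneqq-\partial_s^2-\kappa\Delta_\omega+m^2$. Orthogonality refers to its inner product $\langle\cdot,\cdot\rangle$. We write $\|\cdot\|_p$ for the norm of $L^p(\cC)$ and $\langle\cdot,\cdot\rangle_2$ for the inner product of $L^2(\cC)$. Constants implied by $\lesssim$, $\asymp$, and $\cO$ depend only on $q$ and $d$.

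The Emden--Fowler substitution $v(x)=|x|^{-\sqrt\Lambda}\phi(\alpha\log|x|,x/|x|)$ maps $H^1(\cC)$ onto $\mathcal D^1_a(\R^d)$; see \cite{CaWa}. It gives $\|v\|_{\mathcal D}^2=\alpha\|\phi\|^2$ and $\||x|^{-b}v\|_{L^q(\R^d)}^q=\alpha^{-1}\|\phi\|_q^q$. Hence \eqref{CKN} becomes $\|\phi\|^2\geq S\|\phi\|_q^2$ with $S\coloneqq\alpha^{-1-2/q}C_{a,b}$, and by \eqref{DEL} equality holds exactly on
\[
\cM\coloneqq\{\lambda u(\,\cdot-\tau):\lambda,\tau\in\R\}\,,\qquad u(s)\coloneqq(\cosh s)^{-m}\,.
\]
Differentiating $u$ twice, we find
\begin{equation}\label{EL}
\cA u=m(m+1)u^{q-1}\,,\qquad\text{and so}\qquad \|u\|^2=m(m+1)\|u\|_q^q\,.
\end{equation}
We work with the normalized deficit
\[
\cF(\phi)\coloneqq\frac{\|u\|^2}{\|\phi\|^2}\big(\|\phi\|^2-S\|\phi\|_q^2\big)\geq0\,,\qquad\phi\in H^1(\cC)\setminus\{0\}\,.
\]
It is invariant under translations in $s$, rotations in $\omega$, and multiplication by non-zero constants. It is also of class $C^2$, because $q>2$ and $\phi\mapsto|\phi|^{q-2}$ is continuous from $L^q(\cC)$ to $L^{q/(q-2)}(\cC)$. Its differential is
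\begin{equation}\label{DF}
D\cF(\phi)r=2\,\frac{S\|u\|^2\|\phi\|_q^2}{\|\phi\|^4}\Big(\langle\phi,r\rangle-\frac{\|\phi\|^2}{\|\phi\|_q^q}\int_\cC|\phi|^{q-2}\phi\, r\Big),
\end{equation}
and the fraction in front of the bracket equals $1$ at $\phi=u$.

\subsection{Strategy of the proof}

The proof consists of three propositions. The first two are the standard ingredients of the Bianchi--Egnell method, and we include their proofs for completeness. The first brings a function of small deficit close to $u$.

\begin{proposition}[Projection on the optimizers]\label{prop1}
For every $\epsilon>0$ there is $\delta>0$ such that each $\phi\neq0$ with $\cF(\phi)<\delta$ has the form $\phi(s,\omega)=\lambda(u+h)(s-\tau,\omega)$ with $\lambda\neq0$, $\tau\in\R$, and
\[
\|h\|\leq\epsilon\,,\qquad\langle h,u\rangle=\langle h,\partial_su\rangle=0\,,\qquad\dist(\phi,\cM)=|\lambda|\,\|h\|\,.
\]
\end{proposition}

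The second concerns the quadratic form $Q(r)\coloneqq\frac12D^2\cF(u)(r,r)$, whose kernel was determined in \cite{FeSc}. Let
\[
\cN\coloneqq\spn\{\omega_i(\cosh s)^{-m-1}:i=1,\dots,d\}\,,\qquad\cK\coloneqq\spn\{u,\partial_su\}\oplus\cN\,.
\]
Note that $\cN$ is orthogonal to all functions of $s$ alone. For $r\in H^1(\cC)$ we denote by $r_l(s,\cdot)$ the projection of $r(s,\cdot)$ on the spherical harmonics of degree $l$.

\begin{proposition}[Lower bounds for the Hessian]\label{prop2}
We have $Q(\rho)\gtrsim\|\rho\|^2$ for all $\rho\in\cK^\perp$, and
\begin{equation}\label{gap}
Q(r)\geq\kappa(d+1)\|r_2\|_2^2\qquad\text{for all }r\in H^1(\cC)\,.
\end{equation}
\end{proposition}

The third proposition contains the actual work. It gives the size of the deficit near $u$ from both sides.

\begin{proposition}[The deficit near an optimizer]\label{prop3}
There is $\epsilon\in(0,1]$ such that
\[
\cF(u+z+\rho)\asymp\|z\|^4+\|\rho\|^2
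\]
for all $z\in\cN$ and $\rho\in\cK^\perp$ with $\|z+\rho\|\leq\epsilon$.
\end{proposition}

To prove it, we replace the straight line $u+z$ by the curve $(\cosh s-t\omega_d)^{-m}$. For the Sobolev inequality, where $\kappa=1$, this curve consists of translated optimizers. For $\kappa>1$ it misses the Euler--Lagrange equation by an explicit term of order $t^2$ and of angular degree two, and \eqref{gap} is enough to control that term.

Since $\cF(\phi)/\|u\|^2$ is the deficit in \eqref{CKN} divided by $\|v\|_{\mathcal D}^2$, Theorem \ref{thm} is equivalent to the next statement.

\begin{corollary}[Quartic stability on the cylinder]\label{cor}
Every $\phi\in H^1(\cC)\setminus\{0\}$ satisfies
\[
\cF(\phi)\gtrsim\frac{\dist(\phi,\cM)^4}{\|\phi\|^4}\,.
\]
The reverse bound holds along a sequence $\phi_n\notin\cM$ with $\cF(\phi_n)\to0$.
\end{corollary}

\begin{proof}
Take $\epsilon$ from Proposition \ref{prop3} and then $\delta$ from Proposition \ref{prop1}. If $\cF(\phi)\geq\delta$, the claim follows from $\dist(\phi,\cM)\leq\|\phi\|$. Otherwise, by invariance, we may assume $\phi=u+h$ with $h$ as in Proposition \ref{prop1}. Projecting on $\cN$, we write $h=z+\rho$ with $z\in\cN$ and $\rho\in\cK^\perp$. As $\|\rho\|\leq1$,
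\[
\cF(\phi)\gtrsim\|z\|^4+\|\rho\|^2\geq\tfrac12\|h\|^4=\tfrac12\dist(\phi,\cM)^4\,,
\]
and $\|\phi\|\geq\|u\|$ gives the claim.

For the reverse bound let $\phi_n=u+z_n$ with $z_n\in\cN\setminus\{0\}$ and $z_n\to0$. Since $z_n$ is orthogonal to $\cM$, we have $\dist(\phi_n,\cM)=\|z_n\|$. Moreover, $\|\phi_n\|\to\|u\|$, and $\cF(\phi_n)\lesssim\|z_n\|^4$ by Proposition \ref{prop3}.
\end{proof}

Sections \ref{sec2}, \ref{sec3}, and \ref{sec4} each prove one of the three propositions, in the order stated.

\section{Projection on the optimizers}\label{sec2}

\subsection{Proof of Proposition \ref{prop1}}

\emph{Step 1.} We show that $\cF(\phi_n)\to0$ implies $\dist(\phi_n,\cM)/\|\phi_n\|\to0$, by the usual concentration compactness argument \cite{Li,CaWa}. It suffices to find a subsequence with this property. Normalize $\|\phi_n\|_q=1$, so that $\|\phi_n\|^2\to S$. The Sobolev inequality on the pieces $\cC_j\coloneqq(j,j+1)\times\Sph^{d-1}$, $j\in\mathbb Z$, gives
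\[
1=\sum_j\|\phi_n\|_{L^q(\cC_j)}^q\lesssim\|\phi_n\|^2\,\sup_j\|\phi_n\|_{L^q(\cC_j)}^{q-2}\,.
\]
After translations, therefore, $\|\phi_n\|_{L^q(\cC_0)}\gtrsim1$. A subsequence converges weakly and almost everywhere to some $\psi$, and $\psi\neq0$ by Rellich's theorem, since $q$ is subcritical. Put $\sigma\coloneqq\|\psi\|_q^q\in(0,1]$. The Brezis--Lieb lemma \cite{BrLi1} says that $\|\phi_n-\psi\|_q^q\to1-\sigma$, whence
\[
S=\|\psi\|^2+\lim_{n\to\infty}\|\phi_n-\psi\|^2\geq S\sigma^{2/q}+S(1-\sigma)^{2/q}\,.
\]
As $2/q<1$, this forces $\sigma=1$, $\|\psi\|^2=S$, and $\|\phi_n-\psi\|\to0$. In particular, $\psi\in\cM$.

\emph{Step 2.} The function $\tau\mapsto\langle\phi,u(\,\cdot-\tau)\rangle^2$ is continuous and vanishes at infinity, so it has a maximum. Hence $\phi$ has a nearest point $\lambda u(\,\cdot-\tau)$ in $\cM$. By Step 1, $\dist(\phi,\cM)<\|\phi\|$ if $\delta$ is small, and then $\lambda\neq0$. This defines $h$. Differentiating the squared distance in $\lambda$ and $\tau$ gives the two orthogonality relations. Finally,
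\[
\frac{\|h\|^2}{\|u\|^2+\|h\|^2}=\frac{\dist(\phi,\cM)^2}{\|\phi\|^2}\,,
\]
so Step 1 yields $\|h\|\leq\epsilon$ for small $\delta$. \qed

\section{Lower bounds for the Hessian}\label{sec3}

\subsection{Proof of Proposition \ref{prop2}}

The functional $\|\phi\|^2-S\|\phi\|_q^2$ vanishes at $u$ together with its differential, so it has the same Hessian there as $\cF$. With \eqref{EL} we obtain
\begin{equation}\label{Q}
Q(r)=\|r\|^2-(m+1)(m+2)\int_\cC\frac{r^2}{\cosh^2s}+(q-2)\frac{\langle u,r\rangle^2}{\|u\|^2}\,.
\end{equation}
Since $u$ minimizes $\cF$, we have $Q\geq0$. Thus $Q$ vanishes exactly on the kernel of the associated bilinear form.

\emph{Step 1.} Let $\tilde r\coloneqq r-r_0$. Then $Q(r)=Q(r_0)+Q(\tilde r)$. For $g\in H^1(\R)$, integration by parts gives the classical factorization
\[
\int_\R\big(g'+(m+1)g\tanh s\big)^2\,\mathrm ds=\int_\R\Big(g'^2+(m+1)^2g^2-\frac{(m+1)(m+2)}{\cosh^2s}\,g^2\Big)\,\mathrm ds\,.
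\]
By \eqref{kappa}, $(m+1)^2-m^2=\kappa(d-1)$. Therefore
\begin{equation}\label{squares}
Q(r)=Q(r_0)+\big\|\partial_s\tilde r+(m+1)\tilde r\tanh s\big\|_2^2+\kappa\sum_{l\geq1}\big(l(l+d-2)-(d-1)\big)\|r_l\|_2^2\,.
\end{equation}
All terms are non-negative, and the one with $l=2$ gives \eqref{gap}.

\emph{Step 2.} Suppose $Q(r)=0$. By \eqref{squares}, $\tilde r=r_1$ and $\partial_s(\tilde r\cosh^{m+1}s)=0$, that is, $\tilde r\in\cN$. Also $Q(r_0)=0$. Since $Q(u)=0$, we may subtract a multiple of $u$ from $r_0$ to get a function $g$ in the kernel with $\langle u,g\rangle=0$. By \eqref{Q}, it solves
\[
-g''+m^2g=(m+1)(m+2)(\cosh s)^{-2}g\,.
\]
So does $\partial_su$, by \eqref{EL}. The Wronskian of these two $H^1(\R)$-solutions is constant and integrable, hence zero, and $g$ is a multiple of $\partial_su$. Thus $r\in\cK$.

By Rellich's theorem and the decay of $(\cosh s)^{-2}$, the form \eqref{Q} is represented on $H^1(\cC)$ by the identity plus a compact operator. It is positive on $\cK^\perp\setminus\{0\}$, as we have just seen, and is therefore coercive on $\cK^\perp$. \qed

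\section{The deficit near an optimizer}\label{sec4}

\subsection{A curve of approximate optimizers}

For $|t|\leq\frac12$ let
\[
w_t(s,\omega)\coloneqq(\cosh s-t\omega_d)^{-m}=u\,\Big(1-\frac{t\omega_d}{\cosh s}\Big)^{-m}.
\]
Since $\|u\,(\omega_d/\cosh s)^k\|\lesssim k+1$, the binomial series shows that $t\mapsto w_t$ is a smooth curve in $H^1(\cC)$ with
\begin{equation}\label{tangent}
\|w_t-u-t\zeta\|=\cO(t^2)\,,\qquad\zeta\coloneqq m\,\omega_d(\cosh s)^{-m-1}\in\cN\,.
\end{equation}
The natural variable for computing with $w_t$ is $w_t^{-1/m}$, the pressure function of \cite{DoEsLo}.

\begin{lemma}[An exact equation]\label{lem1}
We have
\[
\cA w_t=m(m+1)\big(1-\kappa t^2+(\kappa-1)t^2\omega_d^2\big)\,w_t^{q-1}\,.
\]
\end{lemma}

\begin{proof}
Write $y\coloneqq t\omega_d$, $P\coloneqq\cosh s-y$, and $L\coloneqq\partial_s^2+\kappa\Delta_\omega$. By the chain rule,
\[
\cA P^{-m}=mP^{-m-2}\Big(P\,(LP+mP)-(m+1)\big((\partial_sP)^2+\kappa|\nabla_\omega P|^2\big)\Big).
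\]
From $-\Delta_\omega y=(d-1)y$ and \eqref{kappa} we get $LP=\cosh s+(2m+1)y$. Hence
\begin{align*}
P\,(LP+mP)&=(m+1)(\cosh^2s-y^2)\,,\\
(\partial_sP)^2+\kappa|\nabla_\omega P|^2&=\cosh^2s-1+\kappa(t^2-y^2)\,.
\end{align*}
It remains to insert these identities and to note that $P^{-m-2}=w_t^{q-1}$.
\end{proof}

Up to a constant, the coefficient in Lemma \ref{lem1} equals $\gamma t^2Y$, where
\[
\gamma\coloneqq m(m+1)(\kappa-1)>0\,,\qquad Y\coloneqq\omega_d^2-\frac1d\,.
\]
The function $Y$ is a non-zero spherical harmonic of degree two. We set
\[
f\coloneqq Yu^{q-1}=Y(\cosh s)^{-m-2}\,,\qquad B\coloneqq\tfrac12\,\gamma\, m(2m+3)\|f\|_2^2>0\,.
\]

\begin{lemma}[The deficit along the curve]\label{lem2}
Uniformly in $r\in H^1(\cC)$,
\[
D\cF(w_t)r=2\gamma t^2\langle f,r\rangle_2+\cO(|t|^3\|r\|)
\qquad\text{and}\qquad
\cF(w_t)=Bt^4+\cO(|t|^5)\,.
\]
\end{lemma}

\begin{proof}
Let $N(t)\coloneqq\int_\cC Yw_t^q$. We expand $w_t^q=(\cosh s-t\omega_d)^{-2m-2}$ in powers of $t$. On the sphere, $Y$ and $Y\omega_d$ have integral zero, and $Y\omega_d^2$ has the same integral as $Y^2$. So $N$ is a power series that starts with
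\begin{equation}\label{N}
N(t)=(m+1)(2m+3)\|f\|_2^2\,t^2+\cO(|t|^3)\,.
\end{equation}
Now use Lemma \ref{lem1} to compute both $\langle w_t,r\rangle$ and $\|w_t\|^2$ in \eqref{DF}. The constant part of the coefficient cancels, and we are left with
\begin{equation}\label{DFw}
D\cF(w_t)r=2\gamma t^2\big(1+\cO(|t|)\big)\int_\cC\Big(Y-\frac{N(t)}{\|w_t\|_q^q}\Big)w_t^{q-1}r\,.
\end{equation}
Since $N(t)=\cO(t^2)$ and $w_t/u=1+\cO(|t|)$ uniformly on $\cC$, the first assertion follows.

For the second, take $r=\partial_tw_t$ in \eqref{DFw}, so that $w_t^{q-1}r=q^{-1}\partial_t(w_t^q)$. By \eqref{N} and $2(m+1)/q=m$,
\[
\frac{\mathrm d}{\mathrm dt}\cF(w_t)=\frac{2\gamma t^2}{q}\big(1+\cO(|t|)\big)\big(N'(t)+\cO(t^2)\big)=4Bt^3+\cO(t^4)\,.
\]
We integrate this from $t=0$, where $\cF(w_0)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop3}}

Rotations preserve $\cF$, $\cN$, and $\cK^\perp$, so we may assume $z=t\zeta$. Then $|t|\asymp\|z\|$. Define $r$ by
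\[
u+z+\rho=w_t+r\,.
\]

\emph{Step 1.} By \eqref{tangent}, $\|r-\rho\|\lesssim t^2$. The form $Q$ is bounded and non-negative, so Proposition~\ref{prop2} gives $\|\rho\|^2\lesssim Q(\rho)\leq2Q(r)+2Q(\rho-r)\lesssim Q(r)+t^4$. Consequently,
\begin{equation}\label{equiv}
t^4+Q(r)\asymp t^4+\|r\|^2\asymp t^4+\|\rho\|^2\,.
\end{equation}

\emph{Step 2.} We apply Taylor's formula of order two at the point $w_t$. Since $D^2\cF$ is continuous at $u$, the second order term is $Q(r)+o(\|r\|^2)$ as $\|z+\rho\|\to0$. With Lemma \ref{lem2} and $|t|^3\|r\|\leq|t|(t^4+\|r\|^2)$ we obtain
\begin{equation}\label{taylor}
\cF(w_t+r)=Bt^4+2\gamma t^2\langle f,r\rangle_2+Q(r)+o\big(t^4+\|r\|^2\big)\,.
\end{equation}

\emph{Step 3.} As $f$ has angular degree two, \eqref{gap} implies
\begin{equation}\label{cross}
\big(\gamma t^2\langle f,r\rangle_2\big)^2\leq\gamma^2t^4\|f\|_2^2\|r_2\|_2^2\leq\frac{\gamma^2\|f\|_2^2}{\kappa(d+1)}\,t^4\,Q(r)=\theta\,Bt^4\,Q(r)\,,
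\end{equation}
where, by the definitions of $B$ and $\gamma$,
\begin{equation}\label{theta}
\theta=\frac{2m+2}{2m+3}\cdot\frac{\kappa-1}{\kappa}\cdot\frac1{d+1}<\frac13\,.
\end{equation}
Hence the mixed term in \eqref{taylor} is at most $3^{-1/2}(Bt^4+Q(r))$ in absolute value. By \eqref{equiv}, the error term is $o(Bt^4+Q(r))$. If $\epsilon$ is small, we conclude that
\[
\cF(u+z+\rho)\asymp Bt^4+Q(r)\asymp\|z\|^4+\|\rho\|^2\,.
\]
This proves the proposition, and with it Theorem \ref{thm}. \qed

\end{document}
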